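# The relations among multisymmetric functions: sharp degree bounds and asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be the ring of $S_n$-invariant polynomials in $n$ points of affine $m$-space. Over every commutative ring, we show that the relations of $R$ are generated in degree at most $2n-2$ in each coordinate, and that this bound is sharp. In characteristic zero, for fixed $m$, we show that the largest degree of a minimal relation is at most $mn$ and is asymptotic to $mn$. The logarithm of the number of minimal relations is asymptotic to $m\,\zeta(m)^{1/m}n^{1-1/m}$. We also determine the $GL_m$-module of minimal relations in all degrees up to $4(n+1)/3$.

## 1. Introduction

Let $n,m\ge2$, let $\Bbbk$ be a commutative ring, and let
$$R=\Bbbk[x_i(j):1\le i\le m,\ 1\le j\le n]^{S_n},$$
where $S_n$ permutes the index $j$. This ring is $\mathbb N^m$-graded. For a monomial $w$ in $\mathbf x=(x_1,\dots,x_m)$, let $e_k(w)$ be the $k$-th elementary symmetric function of $w(1),\dots,w(n)$, and put $p(w)=e_1(w)$. For a generic series $f=1+\sum_{\alpha\ne0}f_\alpha\mathbf x^\alpha$, define the orbit sums $e_\nu$ by
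$$\operatorname{Nm}(f):=\prod_j f(x_1(j),\dots,x_m(j))=\sum_\nu e_\nu\prod_\alpha f_\alpha^{\nu_\alpha},\qquad |\nu|:=\sum_\alpha\nu_\alpha .$$

Let $\Lambda$ be the graded limit of the rings $R$ as $n\to\infty$. We start from the following theorem.

**Theorem (Vaccarino [V]).** *The ring $\Lambda$ has basis $\{e_\nu\}$. It is the polynomial ring on the $e_k(w)$, where $k\ge1$ and $w\neq1$ is not a proper power. The kernel $I$ of the surjection $\Lambda\to R$ has basis $\{e_\nu:|\nu|>n\}$.*

This presentation is infinite, and we ask which relations are needed. Over a field $K$, choose a minimal multigraded presentation $R=P/J$. The *space of minimal relations* is $T=J/P_+J$. Let $\beta_K(n,m)$ be its top total degree. In characteristic zero $T$ is a polynomial $GL_m$-module. We write $\operatorname{mult}_n(\lambda)$ for the multiplicity in $T$ of the irreducible module of highest weight $\lambda$, and $\operatorname{rows}(\lambda)$ for the number of nonzero parts of $\lambda$.

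### Previous results

Fleischmann [Fl] proved that $R$ is generated in degree at most $\max(n,m(n-1))$, and Rydh [R] found minimal generators over every ring. The best results on relations known to me are these.

* If $n!$ is invertible in $K$, Domokos [D] gave a finite presentation and, using Derksen's bound [De], proved $\beta_K(n,m)\le n^2-n+2$. Over an arbitrary ring he gave another infinite presentation.
* Over $\mathbb C$, Domokos and Puskás [DP] determined $T$ for $n=3$. They proved $\operatorname{mult}_n(2^n)=1$, so that $\beta_{\mathbb C}(n,m)\ge2n$ for $m\ge n$, and they noted that $\beta_{\mathbb C}(n,m)=2n$ for $n=2,3$. They also proved $\operatorname{rows}(\lambda)\le(n^2-n+2)/2$ for every constituent of $T$.
* Over any field, Symonds' regularity theorem [S], applied with the parameters $e_k(x_i)$, gives $\beta_K(n,m)\le mn(n-1)$. In characteristic $2$, Feshbach [Fe] gave a finite presentation, and Campbell and Wehlau [CW] gave explicit relations for $n=2$.

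### New results

Call $\{0,\dots,2n-2\}^m$ *the box*.

**Theorem A.** *Let $\Bbbk$ be any commutative ring.*

1. *Let $\Lambda'\subset\Lambda$ be the polynomial ring on those of Vaccarino's generators whose multidegree lies in the box. Then*
$$R=\Lambda'\big/\big(e_\nu:\ |\nu|>n,\ \text{the multidegree of }e_\nu\text{ lies in the box}\big).$$
2. *For any multihomogeneous generators of $R$ with nonzero multidegrees in the box, such as Rydh's, the ideal of relations is generated in multidegrees in the box. In particular it is generated in total degree at most $2m(n-1)$.*
3. *Over every field, $T$ is nonzero in multidegree $(2n-2,2,0,\dots,0)$. If $n$ is a power of $\operatorname{char}K$, then $T$ is nonzero in multidegree $(2n-2,\dots,2n-2)$, so $\beta_K(n,m)=2m(n-1)$.*

In the next three theorems $K$ has characteristic zero and $\beta=\beta_K$.

**Theorem B.** *If $\operatorname{mult}_n(\lambda)>0$, then*
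$$\lambda_2\ge2,\qquad \lambda_1+\lambda_2\le2n,\qquad \lambda_2+\operatorname{rows}(\lambda)\le n+2 .$$
*In particular $\operatorname{rows}(\lambda)\le n$. With $t=\min(m-2,\lfloor n/2\rfloor)$, we have*
$$2n\le\beta(n,m)\le 2n+t(n-t)\le\min\big(mn,\ 2n+n^2/4\big).$$
*Thus $\beta(n,2)=2n$ for all $n$.*

The upper bound improves on $n^2-n+2$ for all $n\ge4$ and all $m$. The next theorem shows that it is asymptotically sharp for each $m$.

**Theorem C.** *Fix $m$ and put $\kappa_m=m\,\zeta(m)^{1/m}$. As $n\to\infty$,*
$$\beta(n,m)\sim mn,\qquad \log\dim T\sim\kappa_m\,n^{1-1/m}.$$
*More precisely, if $d/n\to\delta$ with $1<\delta<m$, then*
$$\log\dim T_d\sim\kappa_m\Big(\frac{d-n}{m-1}\Big)^{1-1/m}.$$

So the equality $\beta=2n$, valid for $n=2,3$, fails for every $m\ge3$ once $n$ is large. No bound $Cn$ with $C$ independent of $m$ holds. Section 7 ends with an explicit example.

For a partition $\mu$ with at most $m-1$ parts, let $c_\ell(\mu)$ be the multiplicity of the corresponding irreducible $GL_{m-1}$-module in $\operatorname{Sym}^\ell\big(\bigoplus_{j\ge2}\operatorname{Sym}^jK^{m-1}\big)$. For $a\in\mathbb Z$ put
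$$M(a,\mu)=\sum_{\ell\ge0,\ a+\ell>n}c_\ell(\mu).$$

**Theorem D.** *Let $\lambda$ be a partition with $2\le\operatorname{rows}(\lambda)\le m$, and put $\lambda^\dagger=(\lambda_2-1,\lambda_1+1,\lambda_3,\dots,\lambda_m)$. Then*
$$M(\lambda)-M(\lambda^\dagger)\le\operatorname{mult}_n(\lambda)\le M(\lambda).$$
*If $|\lambda|+\lambda_2\le2n+2$, or if $|\lambda|\le4(n+1)/3$, then $\operatorname{mult}_n(\lambda)=M(\lambda)$.*

I do not obtain a closed formula for the remaining multiplicities, nor the order of growth of $\max_m\beta(n,m)$.

**Method.** We regard linear forms on $\Lambda$ as functions of a power series $f$, and replace $f$ by an equation $x_1=h(x_2,\dots,x_m)$ of its zero set. Viewing such functions as functions on a space of hypersurfaces is familiar from work on giant gravitons [BGLM]; see [L, BG] for connections with trace relations. No result of those papers is used. Bounding one coordinate at a time follows the work on generators in [Fl, D], and organizing relations by highest weight follows [DP].

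## 2. The dual of the space of relations

Let $K$ be a field. The formation of $T$ commutes with field extension, so we may assume that $K$ is algebraically closed. Put $\mathfrak m=\Lambda_+$. Then
$$T\cong(I\cap\mathfrak m^2)/\mathfrak mI. \tag{1}$$
To see this, choose multihomogeneous lifts $z_i\in\Lambda$ of minimal generators of $R$, and multihomogeneous $w_j\in I$ giving a basis of $(I+\mathfrak m^2)/\mathfrak m^2$. Together they freely generate $\Lambda$. With $P=K[z]$ and $J=I\cap P$, we have $I=J\oplus(w)$. Hence $I\cap\mathfrak m^2=J\oplus\mathfrak m(w)$ and $\mathfrak mI=P_+J\oplus\mathfrak m(w)$, which gives (1).

Let $G$ be the group of series in $K[[\mathbf x]]$ with constant term $1$. Let $\mathcal A$ be the ring of polynomial functions of their coefficients, where $f_\alpha$ has multidegree $\alpha$. Sending a linear form $\theta$ to $\Phi(f)=\theta(\operatorname{Nm}f)$ identifies the graded dual of $\Lambda$ with $\mathcal A$.

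By *degree in $f$* we mean the ordinary degree in the coefficients of $f$. Define the following subspaces of $\mathcal A$:
$$\begin{aligned}
\mathcal F&=\{\Phi:\ \Phi\text{ has degree}\le n\text{ in }f\},\\
\mathcal L&=\{\Phi:\ \Phi(uf)=\Phi(u)+\Phi(f)\text{ for all }u,f\in G\},\\
\mathcal Z&=\{\Phi:\ \Phi(uf)-\Phi(f)\text{ has degree}\le n\text{ in }f\text{ for all }u\in G\}.
\end{aligned}$$
Vaccarino's theorem gives $\mathcal F=I^\perp$. Compare coefficients in $\operatorname{Nm}(uf)=\operatorname{Nm}(u)\operatorname{Nm}(f)$. This gives $\mathcal Z=(\mathfrak mI)^\perp$ and $\mathcal L=(K+\mathfrak m^2)^\perp$. Therefore
$$T^*\cong\mathcal Z/(\mathcal F+\mathcal L),\qquad (R_+/R_+^2)^*\cong\mathcal F\cap\mathcal L. \tag{2}$$

We extend each $\Phi\in\mathcal A$ to series with constant term $f_0\neq0$ by $\Phi(f)=\Phi(f/f_0)$. Then $\mathcal A=K[f_\alpha/f_0]$, and $\mathcal F$ consists of the functions with a pole of order at most $n$ along $f_0=0$.

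## 3. Weierstrass reduction

Write $x=x_1$ and $y=(x_2,\dots,x_m)$. Let $f_x$ denote the coefficient of the monomial $x$ in the generic series $f=\sum_\alpha f_\alpha\mathbf x^\alpha$. Put
$$B=K[f_\alpha:\alpha\ne0][f_x^{-1}],\qquad \mathcal B=B((f_0)),\qquad \mathcal B_n=f_0^{-n}B[[f_0]].$$
Then $\mathcal A\subset\mathcal B$ and $\mathcal A\cap\mathcal B_n=\mathcal F$.

By the formal implicit function theorem, there is a unique $H$ in the ideal $(f_0,y)$ of $B[[f_0,y]]$ with $f(H,y)=0$. Moreover
$$f=u\cdot(H-x),\qquad u\in B[[f_0,x,y]]^\times. \tag{3}$$
Write $H=\sum_\gamma H_\gamma y^\gamma$. Each $H_\gamma$ lies in $B[[f_0]]$, and $H_0=-f_0/f_x+\cdots$ is $f_0$ times a unit.

For $v\in K[[\mathbf x]]^\times$, the substitution $f\mapsto vf$ defines a continuous automorphism of $\mathcal B$. Indeed it sends $f_0$ to $v_0f_0$, and $f_x$ to the unit $v_0f_x+v_xf_0$ of $B[[f_0]]$. It preserves $\mathcal B_n$, and it fixes $H$ by uniqueness.

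Let $h=\sum_\gamma h_\gamma y^\gamma$ be a generic series in $y$, and put
$$\mathcal O=K[h_\gamma][h_0^{-1}],\qquad\mathcal O_n=h_0^{-n}K[h_\gamma].$$
Define $\iota:\mathcal O\to\mathcal B$ by $h_\gamma\mapsto H_\gamma$. Let $\rho$ be the specialization $f=h-x$. It is defined on $\mathcal B$, does not increase pole order, maps $\mathcal A$ into $\mathcal O$, and satisfies $\rho\iota=\mathrm{id}$. So $\iota$ is injective and $\iota^{-1}(\mathcal B_n)=\mathcal O_n$.

**Lemma 1.** *If $\Phi\in\mathcal Z$, then $\Phi\equiv\iota\rho\Phi\pmod{\mathcal B_n}$. Conversely, any $\Phi\in\mathcal A$ congruent modulo $\mathcal B_n$ to an element of $\iota\mathcal O$ lies in $\mathcal Z$. In particular, $\rho$ induces an injection $\mathcal Z/\mathcal F\hookrightarrow\mathcal O/\mathcal O_n$.*

*Proof.* Let $\Phi\in\mathcal Z$. By (3),
$$\Phi-\iota\rho\Phi=\Phi(u(H-x))-\Phi(H-x).$$
This is a polynomial in the coefficients of $u/u_0$ and of $(H-x)/H_0$, of degree at most $n$ in the latter. So it lies in $\mathcal B_n$.

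Conversely, the substitutions $f\mapsto vf$ fix $\iota\mathcal O$ pointwise. If $\Phi\in\mathcal A\cap(\iota\mathcal O+\mathcal B_n)$, it follows that $\Phi(vf)-\Phi(f)\in\mathcal A\cap\mathcal B_n=\mathcal F$. ∎

## 4. Proof of Theorem A

**Proposition 2.** *Let $\Phi\in\mathcal A$ be multihomogeneous, and let $a$ be the first entry of its multidegree.*

1. *If $\Phi\in\mathcal F\cap\mathcal L$ and $a>n$, then $\Phi=0$.*
2. *If $\Phi\in\mathcal Z$ and $a\ge2n-1$, then $\Phi\in\mathcal F+\mathcal L$.*

*Proof.* Let $C$ be the quotient of $K[[y]]$ by a high power of its maximal ideal, so that $\Phi(f)$ depends only on the image of $f$ in $C[x]/(x^{a+1})$. We regard $C$ as an affine space over $K$. The function
$$\varphi(w)=\Phi(1+xw)$$
is a homogeneous polynomial of degree $a$ on $C$. Since $a>0$, we have $\Phi(u)=0$ for $u\in C^\times$.

We use two forms of Hensel's lemma. First, if the reduction to $K$ of a monic polynomial over $C$ is factored into pairwise coprime monic factors, then the factorization lifts uniquely. Second, multiplication of monic polynomials over $C$ is étale at every tuple with pairwise coprime reductions; its differential is bijective by the Chinese remainder theorem. We apply these to $1+s_1x+\dots+s_ex^e$ through the reversed polynomial $X^e+s_1X^{e-1}+\dots+s_e$. In particular, the products $\prod_{i=1}^a(1+xw_i)$ are dense in the group
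$$W=1+xC[x]/(x^{a+1}).$$

For (1), $\varphi=0$ because $a>n$ and $\Phi\in\mathcal F$. Additivity and density give $\Phi=0$.

We prove (2) in three steps. Note that $a>n$ here too.

*Step 1: there is a regular function $q$ on $C\times C^\times$ such that*
$$\varphi(w)+\varphi(w')=q(w+w',ww')\qquad(w,w'\in C^\times). \tag{4}$$

Put $c(f,f')=\Phi(ff')-\Phi(f)-\Phi(f')$. This is symmetric, and it has degree at most $n$ in each of $f/f_0$ and $f'/f'_0$. For $u\in C^\times$, the function $c(u,1+xw)$ is homogeneous of degree $a>n$ in $w$, so it vanishes. Thus $\Phi(u(1+xw))=\varphi(w)$, and in particular
$$\Phi(h-x)=\varphi(-1/h). \tag{5}$$

Next,
$$c(h-x,h'-x)=\frac{Q(h,h')}{(h_0h_0')^n}$$
for a symmetric polynomial $Q$ on $C\times C$. Multiplying $h$ and $h'$ by a scalar $t$ has the same effect on the left side as replacing $x$ by $x/t$. Hence $Q$ is homogeneous of degree $2n-a\le1$. Being symmetric, $Q$ is then a function of $h+h'$, in every characteristic. By (5),
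$$\varphi(-1/h)+\varphi(-1/h')=\Phi\big(hh'-(h+h')x+x^2\big)-\frac{Q(h,h')}{(h_0h'_0)^n}.$$
The right side is a regular function of $(h+h',hh')\in C\times C^\times$. With $w=-1/h$ and $w'=-1/h'$ we have $hh'=1/(ww')$ and $h+h'=-(w+w')/(ww')$. This proves (4).

*Step 2: put $e=2a$ and $Y=\{1+s_1x+\dots+s_ex^e:s_i\in C\}$. There is a polynomial $\Theta$ on $Y$ such that*
$$\Theta\Big(\prod_{i=1}^e(1+xw_i)\Big)=\sum_{i=1}^e\varphi(w_i). \tag{6}$$

Let $\Delta\subset Y$ be the irreducible hypersurface where the reduction of the reversed polynomial has a multiple root. Over $Y\setminus\Delta$, the product map $C^e\to Y$ is an étale $S_e$-cover. So (6) defines a regular function $\Theta$ on $Y\setminus\Delta$.

The polar set of a rational function on affine space is empty or of pure codimension one. It therefore suffices to prove that $\Theta$ is regular at one point of $\Delta$. Choose a point whose reduction has one nonzero double root and all other roots simple. It is the product of one quadratic and $e-2$ linear factors, and the multiplication map is étale at this factorization. The pullback of $\Theta$ under this map is $q+\sum_{i\ge3}\varphi(w_i)$, which is regular there. By faithful flatness, $\Theta$ is regular at the chosen point.

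*Step 3: conclusion.* The polynomial $\Theta$ is homogeneous of weight $a$ when $s_i$ has weight $i$. It therefore involves only $s_1,\dots,s_a$ and defines a function on $W$. Apply (6) to two products of $a$ linear factors, padded with factors $1$, and to their product. By density, $\Theta$ is additive on $W$.

Composing with the homomorphism $G\to W$, $f\mapsto f/f(0,y)$, we regard $\Theta$ as an element of $\mathcal L$. By (5) and (6), $\rho\Theta=\rho\Phi$. Lemma 1 gives $\Phi-\Theta\in\mathcal F$. ∎

**Proof of A(1).** First let $\Bbbk$ be a field. Apply (2) and Proposition 2 to each coordinate in turn. The minimal generators of $R$ then have multidegrees in $\{0,\dots,n\}^m$, and $T$ is supported in the box. So $\Lambda'\to R$ is surjective. By the change of variables used for (1), its kernel is generated by minimal relations and by one element for each redundant generator. All of these have multidegrees in the box. In those multidegrees $\Lambda'$ equals $\Lambda$, so the kernel is spanned by the stated $e_\nu$.

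Over $\mathbb Z$, consider the map from the stated quotient to $R$. In each multidegree it is a map of finitely generated abelian groups with free target, and it is bijective modulo every prime. Its cokernel is therefore zero. It then splits, so its kernel is zero modulo every prime and vanishes too. The general case follows by base change, since $\Lambda$ and $R$ have bases of orbit sums over every ring. ∎

**Proof of A(2).** Let $P\to R$ be the given surjection from a polynomial ring. Choose multigraded algebra maps $\sigma:\Lambda'\to P$ and $\sigma':P\to\Lambda'$ compatible with the maps to $R$. For $g\in P$ we have $g=(g-\sigma\sigma'g)+\sigma\sigma'g$. So the kernel is generated by the elements $z-\sigma\sigma'z$, for the variables $z$ of $P$, and by the images under $\sigma$ of the relations in A(1). ∎

**Proof of A(3).** Let $b\ne1$ be a monomial in $y$. Put $z=p(x^{n-1}b)$ and $\mathfrak e=(e_1(x),\dots,e_n(x))R$. We first show that $z^2\in\mathfrak e$.

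Let $\chi(X)=\prod_j(X-x(j))$. The equations $\chi(x(j))=0$ give $p(x^nw)\in\mathfrak e$ for every monomial $w$. The polynomial $\chi[X,X']=(\chi(X)-\chi(X'))/(X-X')$ vanishes at $(x(i),x(j))$ for $i\ne j$. Hence
$$\sum_{i,j}\chi[x(i),x(j)]\,x(i)^{n-1}b(i)b(j)=\sum_i\chi'(x(i))\,x(i)^{n-1}b(i)^2 .$$
Modulo $\mathfrak e$ this reads
$$\sum_{k=0}^{n-1}p(x^{n-1+k}b)\,p(x^{n-1-k}b)\equiv n\,p(x^{2n-2}b^2).$$
Every term other than $z^2$ lies in $\mathfrak e$, so $z^2\in\mathfrak e$.

Suppose that $z\notin R_+^2$. Choose a minimal presentation $P/J$ with a variable $Z$ mapping to $z$. Multihomogeneous lifts of the $e_k(x)$ cannot involve $Z$. So $J$ contains an element in which $Z^2$ has coefficient $1$. Since $P_+J\subset P_+^3$, the space $T$ is nonzero in twice the multidegree of $z$.

It remains to prove $p(\mathbf x^\alpha)\notin R_+^2$ in the two relevant cases. Let $\Phi_\alpha(f)$ be the coefficient of $\mathbf x^\alpha$ in $(x_2\partial_2f)/f$. It lies in $\mathcal L$, and as a linear form it takes the value $\alpha_2$ on $p(\mathbf x^\alpha)$. By (2), it suffices that $\Phi_\alpha\in\mathcal F$ and $\alpha_2\ne0$ in $K$.

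* For $\alpha=(n-1,1,0,\dots,0)$ this holds because $|\alpha|=n$.
* Let $n$ be a power of the characteristic and $\alpha=(n-1,\dots,n-1)$. Then $\alpha_2=-1$ in $K$. For $f\in G$ we have $f^{-1}\equiv f^{n-1}$ modulo $(x_1^n,\dots,x_m^n)$, so $\Phi_\alpha\in\mathcal F$. ∎

## 5. Highest weight vectors and Theorem D

From now on $\operatorname{char}K=0$. Define continuous derivations $E_{ij}$ of $\mathcal B$ by the rule $E_{ij}f=x_j\partial_if$, read coefficient by coefficient. They satisfy the commutation relations of $\mathfrak{gl}_m$ and kill $f_0$. They preserve $\mathcal A,\mathcal F,\mathcal L,\mathcal Z$ and $\mathcal B_n$. On $\mathcal A$, weights are multidegrees. So $\mathcal Z/(\mathcal F+\mathcal L)$ has the same character as $T$.

The ring $\Lambda$ has one free generator in each nonzero multidegree, so $\mathcal L_d$ is irreducible of highest weight $(d)$. Hence, for $\lambda_2\ge1$, the number $\operatorname{mult}_n(\lambda)$ is the multiplicity of $\lambda$ in $\mathcal Z/\mathcal F$. No one-row partition occurs in $T$, because symmetric polynomials in one set of variables form a polynomial ring.

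Differentiating $f(H,y)=0$ shows that $\iota\mathcal O$ is stable under the $E_{ij}$. For $i,j\ge2$, the induced action on $\mathcal O$ is
$$E_{11}h=-h,\qquad E_{1j}h=-x_j,\qquad E_{ij}h=x_j\partial_ih,\qquad E_{i1}h=h\,\partial_ih. \tag{7}$$
It preserves $\mathcal O_n$, and the injection in Lemma 1 is equivariant. Put $E=E_{21}$.

**Lemma 3.** *The image of $\mathcal Z/\mathcal F$ in $\mathcal O/\mathcal O_n$ is the set of elements killed by a power of $E$.*

*Proof.* The operator $E$ lowers the first entry of the multidegree, so it is locally nilpotent on $\mathcal A$.

Conversely, suppose $E^j\phi\in\mathcal O_n$. Write $\iota\phi=\sum_sb_sf_0^{-s}$ with $b_s\in B$. Then $E^jb_s=0$ for $s>n$. Now $Ef_x=f_{x_2}$, the coefficient of $x_2$ in $f$. So if an element of $B$ has a pole of order $k>0$ along $f_x=0$, its image under $E$ has a pole of order exactly $k+1$. It follows that $b_s$ is a polynomial for $s>n$. It is homogeneous of degree $s$, because $H$ is unchanged when $f$ is scaled. Thus $\sum_{s>n}b_sf_0^{-s}$ lies in $\mathcal A$. By Lemma 1 it lies in $\mathcal Z$, and it maps to the class of $\phi$. ∎

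Let $\mathcal P^\ell$ be the space of forms of degree $\ell$ in the variables $h_\gamma$ with $|\gamma|\ge2$. As a $\mathfrak{gl}_{m-1}$-module,
$$\mathcal P^\ell\cong\operatorname{Sym}^\ell\Big(\bigoplus_{j\ge2}\operatorname{Sym}^jK^{m-1}\Big).$$
For $a\in\mathbb Z$, let $\mathcal H_{(a,\mu)}$ be the space of vectors of weight $(a,\mu)$ in $\mathcal O/\mathcal O_n$ killed by all $E_{ij}$ with $i<j$.

By (7), $h_\gamma$ has weight $(-1,\gamma)$, and all $E_{ij}$ with $j\ge2$ kill $h_0$. The operators $-E_{1j}$, $j\ge2$, are the partial derivatives with respect to the $h_\gamma$ with $|\gamma|=1$. So the elements of $\mathcal H_{(a,\mu)}$ are uniquely represented by the sums
$$\phi=\sum_{\ell\ge0,\ a+\ell>n}h_0^{-a-\ell}P_\ell, \tag{8}$$
where each $P_\ell\in\mathcal P^\ell$ is zero or a highest weight vector of weight $\mu$. In particular $\dim\mathcal H_{(a,\mu)}=M(a,\mu)$.

**Proposition 4.** *For a partition $\lambda$, the highest weight vectors of weight $\lambda$ in $\mathcal Z/\mathcal F$ are the nonzero elements of the kernel of*
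$$E^{\lambda_1-\lambda_2+1}:\mathcal H_\lambda\longrightarrow\mathcal H_{\lambda^\dagger}.$$

*Proof.* Put $j=\lambda_1-\lambda_2+1$ and let $\phi\in\mathcal H_\lambda$. Then $E^j\phi$ has weight $\lambda^\dagger$, and
$$E_{12}E^j\phi=j(\lambda_1-\lambda_2-j+1)E^{j-1}\phi=0.$$
The other simple raising operators commute with $E$, so the map is well defined. A highest weight vector of weight $\lambda$ in a finite-dimensional module is killed by $E^j$. The converse is Lemma 3. ∎

**Proof of Theorem D.** The inequalities follow from Proposition 4. Write $a=\lambda_1$, $b=\lambda_2$ and $d=|\lambda|$. Note that $c_\ell(\mu)\ne0$ forces $2\ell\le|\mu|$.

If $M(\lambda^\dagger)\ne0$, this gives $2(n-b+2)\le d-b+1$, that is, $d+b\ge2n+3$. So $\operatorname{mult}_n(\lambda)=M(\lambda)$ when $d+b\le2n+2$.

Now let $3d\le4n+4$. We may assume $M(\lambda)\ne0$. Then $2(n+1-a)\le d-a$, so $b\le d-a\le2d-2n-2$. Hence $d+b\le2n+2$, and the previous case applies. ∎

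As a check, Theorem D gives $\operatorname{mult}_3(3,2)=\operatorname{mult}_3(4,2)=1$ and $\operatorname{mult}_n(2^n)=1$, in agreement with [DP].

## 6. Proof of Theorem B

Suppose $\operatorname{mult}_n(\lambda)>0$. Write $\lambda=(a,\mu)$ and $b=\lambda_2\ge1$. Put
$$j=a-b+1,\qquad L=n+1-b.$$
By Proposition 4 there is a nonzero $\phi$ of the form (8) with $\psi:=E^j\phi\in\mathcal O_n$. Let $r$ be minimal with $P_r\neq0$. By Pieri's rule, constituents of $\mathcal P^r$ have at most $r$ rows. Hence
$$r\ge\operatorname{rows}(\lambda)-1\ge1. \tag{9}$$
Since $|\mu|\ge2r$, this also gives $b\ge2$.

The first entry of the weight of $\psi$ is $b-1$. So $\psi\in\mathcal O_n$ means that
$$\psi=\sum_{0\le\ell\le L}h_0^{1-b-\ell}Q_\ell, \tag{10}$$
where $Q_\ell$ is a form of degree $\ell$ in the $h_\gamma$ with $\gamma\ne0$. We will prove
$$r\le L,\qquad j\le2L-1. \tag{11}$$

**Taylor expansion.** Substitute $h=1+v$, where $v=\sum_\gamma v_\gamma y^\gamma$, and expand in the $v_\gamma$. Let $\phi_\ell$ and $\psi_\ell$ be the components of degree $\ell$. The first nonzero component of $\phi$ is $\phi_r=P_r(v)$.

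By (7), $E=D+N$, where $D$ and $N$ are the derivations given by
$$Dv=\partial_2v,\qquad Nv=v\,\partial_2v .$$
They commute. The first preserves degree and the second raises it by one. Therefore
$$\psi_\ell=\sum_{i=0}^j\binom ji D^{j-i}N^i\phi_{\ell-i}. \tag{12}$$

**Symbols.** Let $\chi$ be a form of degree $\ell\ge1$ in the $v_\gamma$. Define $\widehat\chi(\xi_1,\dots,\xi_\ell)$, for $\xi_i\in K^{m-1}$, as the coefficient of $\varepsilon_1\cdots\varepsilon_\ell$ in $\chi\big(\sum_i\varepsilon_ie^{\xi_i\cdot y}\big)$. Explicitly, the symbol of $v_{\gamma^1}\cdots v_{\gamma^\ell}$ is
$$\sum_{\sigma\in S_\ell}\prod_i\frac{\xi_{\sigma(i)}^{\gamma^i}}{\gamma^i!}.$$
So $\chi\mapsto\widehat\chi$ is injective. Let $u_i$ be the coordinate of $\xi_i$ corresponding to $x_2$, and put $U=u_1+\dots+u_\ell$. Then $\widehat{D\chi}=U\widehat\chi$.

In particular, the first nonzero component of $\psi$ is $\psi_r=D^j\phi_r$. Comparing with (10) gives $Q_r\ne0$ and $r\le L$. In particular $L\ge1$.

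We now bound from both sides the power of $U$ dividing $\widehat\psi_{L+1}$.

**Claim 1: $U^{L+1}$ does not divide $\widehat\psi_{L+1}$.** By (10),
$$\psi_{L+1}=\sum_{\ell\le L}\binom{1-b-\ell}{L+1-\ell}\,v_0^{L+1-\ell}\,Q_\ell(v).$$
The summands involve distinct powers of $v_0$. The summand with $\ell=r$ is nonzero, because $1-b-r<0$. So $\psi_{L+1}$ is nonzero and divisible by $v_0$. Every monomial of its symbol therefore omits one of $\xi_1,\dots,\xi_{L+1}$, and
$$\partial_{u_1}\cdots\partial_{u_{L+1}}\widehat\psi_{L+1}=0.$$
Write $\widehat\psi_{L+1}=U^kg$ with $U\nmid g$. If $k\ge L+1$, the left side is congruent modulo $U^{k-L}$ to
$$k(k-1)\cdots(k-L)\,U^{k-L-1}g,$$
which is not divisible by $U^{k-L}$. This contradiction proves the claim.

**Claim 2: if $j\ge L$, then $U^{j-L+1}$ divides $\widehat\psi_{L+1}$.** Take $\ell=L+1$ in (12). The terms with $i\le L-1$ contain $D^{j-L+1}$. The terms with $i\ge L+1$ vanish, since $r\ge1$.

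In the remaining term, $\phi_1$ is linear. Induction gives $N^Lv=\partial_2^L(v^{L+1})/(L+1)$. Hence
$$D^{j-L}N^L\phi_1=\tfrac1{L+1}\,D^j\big(\phi_1(v^{L+1})\big),$$
whose symbol is divisible by $U^j$. This proves the claim.

If $j\ge2L$, the two claims contradict each other. This proves (11).

**Conclusion.** The inequality $j\le2L-1$ says $a+b\le2n$. The inequality $r\le L$, together with (9), says $b+\operatorname{rows}(\lambda)\le n+2$. With $s=\operatorname{rows}(\lambda)-2\le m-2$, we get
$$|\lambda|\le a+b+sb\le2n+s(n-s)\le2n+t(n-t).$$
The lower bound $\beta(n,m)\ge2n$ follows from Theorem A(3). ∎

## 7. Proof of Theorem C

Fix $m$ and put $q=m-1$. We use the following case of the Tauberian theorem of Hardy and Ramanujan [HR].

*If $a_i\ge0$ and $\log\sum_i a_ie^{-it}\sim At^{-q}$ as $t\to0^+$, with $A>0$, then*
$$\log\sum_{i\le k}a_i\sim(q+1)A^{1/(q+1)}(k/q)^{q/(q+1)}\qquad(k\to\infty).$$

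**Counting monomials.** Consider monomials $\prod h_\gamma$ in the variables with $|\gamma|\ge2$, where $\gamma=(\gamma_2,\dots,\gamma_m)$. Define the *excess* of such a monomial to be $\sum(|\gamma|-1)$. Let $\Pi(k)$ be the number of monomials of excess at most $k$.

For $0\le\theta<1/3$ put
$$\epsilon_\theta(\gamma)=|\gamma|-1-\theta(\gamma_2+1),\qquad \Gamma_\theta(t)=\prod_{|\gamma|\ge2}\big(1-e^{-t\epsilon_\theta(\gamma)}\big)^{-1}.$$
Note that $\epsilon_\theta(\gamma)\ge(1-3\theta)|\gamma|/2$. Let $S(t)=\sum_{|\gamma|\ge2}e^{-t\epsilon_\theta(\gamma)}$. Summing geometric series shows that $t^qS(t)\to1/(1-\theta)$ as $t\to0^+$. Also $S(t)$ decays exponentially at infinity, so $t^qS(t)$ is bounded. Since $\log\Gamma_\theta(t)=\sum_{i\ge1}S(it)/i$, dominated convergence gives
$$\log\Gamma_\theta(t)\sim\frac{\zeta(m)}{1-\theta}\,t^{-q}. \tag{13}$$
Taking $\theta=0$ and applying the Tauberian theorem, we obtain
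$$\log\Pi(k)\sim\kappa_m(k/q)^{1-1/m}. \tag{14}$$

**Upper bound.** Let $n<d\le mn$ and $k=d-n-1$. Put
$$\mathcal H(d)=\bigoplus_{a+|\mu|=d}\mathcal H_{(a,\mu)}.$$
When $a+|\mu|=d$, the condition $a+\ell>n$ in (8) says that the excess $|\mu|-\ell$ is at most $k$. So $\dim\mathcal H(d)$ is the number of irreducible $\mathfrak{gl}_{m-1}$-constituents, with multiplicity, in the span of the monomials of excess at most $k$.

These constituents have $|\mu|\le2k$. By Weyl's dimension formula they have dimension $n^{O(1)}$, and so do the constituents of $T_d$. Using Proposition 4, we get
$$n^{-O(1)}\Pi(k)\le\dim\mathcal H(d)\le\Pi(k),\qquad \dim T_d\le n^{O(1)}\Pi(k). \tag{15}$$

**Lower bound.** Let $\mathcal H^-(d)$ be the sum of the summands of $\mathcal H(d)$ with $a<\mu_1$. The other summands are indexed by partitions $\lambda$ of $d$. The map $\lambda\mapsto\lambda^\dagger$ is injective, and $\mathcal H_{\lambda^\dagger}\subset\mathcal H^-(d)$. Recall that $\mathcal L_d$ is irreducible. Counting constituents by Proposition 4 therefore gives
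$$\dim T_d\ \ge\ \dim\mathcal H(d)-2\dim\mathcal H^-(d)-1. \tag{16}$$

If $a<\mu_1$ and $a+\ell>n$, then $\mu_1+\ell>n$. Hence $\dim\mathcal H^-(d)$ is at most the number of monomials with excess at most $k$ and $\sum(\gamma_2+1)>n$. Each such monomial has $\sum\epsilon_\theta(\gamma)\le k-\theta n$. So for every $t>0$,
$$\dim\mathcal H^-(d)\le e^{t(k-\theta n)}\,\Gamma_\theta(t). \tag{17}$$

Now let $d/n\to\delta\in(1,m)$. Put $s=k/q$ and $t=(\zeta(m)/s)^{1/m}$. Then $\zeta(m)t^{-q}=st$, and $n/s\to\eta:=q/(\delta-1)>1$. By (13), the logarithm of the right side of (17) is
$$\Big(q-\theta\eta+\frac1{1-\theta}+o(1)\Big)st .$$
Since $\eta>1$, we can fix a small $\theta>0$ with $q-\theta\eta+1/(1-\theta)<m$.

On the other hand, (14) and (15) give $\log\dim\mathcal H(d)\sim m\,st$. The subtracted terms in (16) are therefore negligible. Together with the upper bound in (15), this gives
$$\log\dim T_d\sim m\,st\sim\kappa_m\Big(\frac{d-n}{m-1}\Big)^{1-1/m}.$$

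**Conclusion.** For each $\delta\in(1,m)$ we have shown that $T_{\lfloor\delta n\rfloor}\ne0$ for large $n$. Since $\beta(n,m)\le mn$ by Theorem B, it follows that $\beta(n,m)\sim mn$.

The space $T$ is concentrated in degrees $n<d\le mn$, so (15) gives $\dim T\le n^{O(1)}\Pi(qn)$. By (14), $\log\dim T\le(\kappa_m+o(1))n^{1-1/m}$. Letting $\delta\to m$ in the asymptotic formula for $T_d$ gives the matching lower bound. ∎

**An explicit example with $\beta>2n$.** For $f\in G$, let $f^{(i)}$ be its homogeneous component of degree $i$ in $\mathbf x$. Consider the resultant
$$\Phi(f)=\operatorname{Res}\big(f^{(1)},\dots,f^{(m)}\big).$$
It has degree $m!/i$ in the coefficients of $f^{(i)}$, and it spans a one-dimensional module of weight $(m!,\dots,m!)$. Choose $n$ with $n+1=\sum_{i=1}^m m!/i$. Then $\Phi\notin\mathcal F$.

Write $uf=u+u(f-1)$. The part of $\Phi(uf)$ of degree $n+1$ in $f$ is the resultant of the forms $f^{(i)}+\sum_{1\le j<i}u^{(i-j)}f^{(j)}$. A resultant is unchanged by these elementary transformations, so this part equals $\Phi(f)$. Thus $\Phi\in\mathcal Z$, and $\operatorname{mult}_n(m!,\dots,m!)\ge1$. For $m=5$ we have $n=273$, and so
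$$\beta(273,5)\ge600>2\cdot273 .$$
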